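\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thml}{Theorem}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\mathrm{Diff}^1_m}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{\normalsize\textbf{Flexibility of Lyapunov spectra for conservative $C^1$ diffeomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ergodic volume-preserving $C^1$ diffeomorphisms of a closed connected manifold of dimension at least two. Their Lyapunov exponents add up to zero. We prove that, in every isotopy class, each list of numbers with zero sum occurs as the list of exponents. We also prove that each such list without zero entries, repetitions allowed, occurs for a $C^1$ Anosov diffeomorphism of the torus. This establishes the three flexibility conjectures of Bochi, Katok and Rodriguez Hertz in class $C^1$ for closed manifolds.
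\end{abstract}

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $d\geqslant 2$ with a smooth volume $m$ of total mass one. Let $\Diff(M)$ denote the space of $C^1$ diffeomorphisms preserving $m$. An ergodic $f\in\Diff(M)$ has Lyapunov exponents $\lambda_1(f)\geqslant\dots\geqslant\lambda_d(f)$, which form a list $\lambda(f)$.

Since volume is preserved, the exponents add up to zero. We therefore call any list $\xi=(\xi_1\geqslant\dots\geqslant\xi_d)$ with zero sum a \emph{spectrum}. If $f$ is Anosov, then in addition no exponent vanishes. J.~Bochi, A.~Katok and F.~Rodriguez Hertz conjectured that there are no further restrictions. Every spectrum should occur on every manifold, and even in every isotopy class \cite[Conjectures 1.1 and 1.2]{BKRH}. Every spectrum without zero entries should occur for an Anosov diffeomorphism of $\T^d$ \cite[Conjecture 1.4]{BKRH}. We prove these statements in class $C^1$.

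\begin{mainthm}
Let $\xi$ be a spectrum.
\begin{enumerate}
\item Every diffeomorphism of $M$ is isotopic to an ergodic $g\in\Diff(M)$ with $\lambda(g)=\xi$.
\item If no entry of $\xi$ is zero, then there is an ergodic Anosov diffeomorphism $g\in\Diff(\T^d)$ with $\lambda(g)=\xi$.
\end{enumerate}
\end{mainthm}

\begin{rem}
Conjectures 1.1 and 1.2 of \cite{BKRH} ask for $C^\infty$ maps and allow a boundary. We do not prove them in that form. Conjecture 1.4 is stated without a regularity class, and its authors note that equal exponents may be harder to obtain above $C^1$.
\end{rem}

The problem belongs to Katok's flexibility program. Smooth ergodic examples with zero exponents go back to \cite{AK,An}. Examples with nonzero exponents on every manifold were built in \cite{Ka,DP}, without prescribing the spectrum or the isotopy class. On tori, spectra with \emph{distinct} nonzero entries are realized by smooth Anosov maps in \cite{BKRH}; see also \cite{CS}. What part 2 adds is the case of repeated exponents.

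In class $C^1$, the generic behavior is known. By \cite{Bo,BV,ACW} and the recent theorem of D.~Tang and Z.~Li \cite{TL}, a generic map is ergodic, and it has either zero exponents or a dominated splitting. This gives the case $\xi=0$ of part 1. It also shows that on manifolds such as even-dimensional spheres, maps with any other spectrum form a meager set. We prove that they are nevertheless abundant. Away from dominated splittings, every spectrum strictly majorized by that of $f$ is attained exactly by ergodic maps arbitrarily close to $f$ (Theorem~\ref{local}). The closest earlier result is that of Bochi and C.~Bonatti \cite{BoBo}, which concerns the exponents of periodic orbits.

Several questions remain. Our perturbations oscillate on scales that we do not control, so they give no H\"older bound on the derivative. We also do not prescribe the homotopy class in part 2, as is asked in \cite[Problem 1.3]{BKRH}.

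The proof has three steps. First, we turn finite-time exponents into true exponents of a nearby ergodic map (Theorem~\ref{freeze}). Next, we lower one partial sum of exponents while almost preserving the others, which gives Theorem~\ref{local} and part 1. Finally, we adjust the sum of the positive exponents of an Anosov map, which gives part 2.

\section{Proof of the Main Theorem}

Fix a Riemannian metric with volume $m$ and an embedding of $M$ in a Euclidean space. Let $\dist_0$ be the uniform distance between maps, and let
\[
\dist_1(f,g)=\dist_0(f,g)+\sup_{|v|=1}|Df\,v-Dg\,v|.
\]
This metric is complete on $\Diff(M)$, because a local diffeomorphism with Jacobian one is a one-sheeted covering. The index $j$ always ranges over $1,\dots,d-1$. For any $f\in\Diff(M)$, put
\[
L^n_j(f)=\frac1n\int\log\|\wedge^jDf^n\|\,dm,\qquad
\Lambda_j(f)=\lim_{n\to\infty}L_j^n(f)=\inf_n L^n_j(f).
\]
Each $L_j^n$ is continuous, so $\Lambda_j$ is upper semicontinuous. For a spectrum $\xi$, write $\hat\xi_j=\xi_1+\dots+\xi_j$. The numbers $\Lambda_j(f)$ are the partial sums of the spectrum of integrated exponents, which we denote by $\lambda(f)$ even if $f$ is not ergodic.

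We use the following result as a black box.

\begin{thml}[\cite{TL}, Theorem 1]\label{TL}
The ergodic diffeomorphisms form a dense $G_\delta$ subset of $\Diff(M)$.
\end{thml}

Only density is needed. For part 2 it is needed only among Anosov maps, where it already follows from \cite{Av} and the ergodicity of smooth conservative Anosov maps.

\begin{thm}\label{freeze}
For every $R\geqslant1$ and $\eps\in(0,1)$ there is $C>0$ with the following property. Let $f\in\Diff(M)$ with $\|Df\|\leqslant R$, let $n\geqslant1$, and let $\gamma>0$. Then there is an ergodic $g\in\Diff(M)$ with $\dist_1(g,f)<\eps$ and $\dist_0(g,f)<\gamma$ such that, for all $j$,
\[
|\Lambda_j(g)-L_j^n(f)|\leqslant \frac Cn,\qquad
|L_j^k(g)-L_j^k(f)|\leqslant \frac{Ck}{n}\quad(1\leqslant k\leqslant n).
\]
\end{thm}

We will insert random matrices into the derivative cocycle and then imitate them by a single diffeomorphism. The stabilizing effect of noise on exponents is known from \cite{LY}. Probabilistic constructions of $C^1$ perturbations appear in \cite{Bo2,TL}. In particular, \cite{TL} uses random perturbations on small cells as independent noise until the first close return.

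Choose volume-preserving charts $V_1,\dots,V_q$, possibly with the same domains, and smooth functions $\chi_l:M\to[0,1]$ compactly supported in $V_l$. In the coordinates of $V_l$, put
\[
Y_l(x)=\chi_l(x)\,\partial_{1}\otimes dx_2 .
\]
These endomorphisms have square zero and rank at most one. The conjugates of an elementary nilpotent matrix span $\mathfrak{sl}(d,\R)$. Hence we can make the choices so that $Y_1(x),\dots,Y_q(x)$ span $\mathfrak{sl}(T_xM)$ at every $x$. For $\delta\in(0,1]$, define
\[
U(x,s)=(I+\delta s_qY_q(x))\cdots(I+\delta s_1Y_1(x)).
\]
Here $s_1,\dots,s_q$ are independent random variables, each distributed as the cosine of a uniform angle.

\begin{lem}\label{nocancel}
There is $C(\delta)$ such that for all $x$ and all linear isomorphisms $A$ onto $T_xM$ and $A'$ from $T_xM$, between Euclidean spaces,
\[
\Big|\E\log\|\wedge^j(A'U(x,s)A)\|-\log\|\wedge^jA'\|-\log\|\wedge^jA\|\Big|\leqslant C(\delta).
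\]
\end{lem}

\begin{proof}
The upper bound holds because $U$ is bounded. For the lower bound, the singular value decomposition gives unit vectors $v,w\in\wedge^jT_xM$ such that
\[
\|\wedge^j(A'UA)\|\geqslant\|\wedge^jA'\|\,\|\wedge^jA\|\,|p(s)|,
\qquad p(s)=\langle w,\wedge^jU(x,s)v\rangle .
\]
Since each $Y_l$ has rank at most one, the polynomial $p$ is affine in each variable.

The map $s\mapsto U(x,s)\in SL(T_xM)$ is a submersion at $0$. If $p$ were zero, the matrix coefficient defined by $v$ and $w$ would vanish on an open subset of $SL(T_xM)$, hence everywhere. This contradicts the irreducibility of $\wedge^j$. By compactness, $p$ has a coefficient of modulus at least $c(\delta)>0$, uniformly in $x,v,w$.

In one variable we have $\E\log|a+bs_1|\geqslant\log\max(|a|,|b|)-C_0$ with an absolute constant $C_0$. Applying this to each variable in turn gives $\E\log|p|\geqslant\log c(\delta)-qC_0$.
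\end{proof}

Let $B\subset M$ be a Borel set. In the product $Df^k(x)$, replace the factor $Df(f^ix)$ by $Df(f^ix)U(f^ix,s^{(i)})$ whenever $f^ix\in B$, where the $s^{(i)}$ are independent copies of $s$. Call the result $A^k_B(x)$, and put
\[
L^k_j(f;B,\delta)=\frac1k\int\E\log\|\wedge^jA_B^k(x)\|\,dm(x).
\]
If $\|Df\|\leqslant R$, then $\frac1k\log\|\wedge^jA_B^k\|$ lies between $0$ and a constant $C_R$. Therefore
\begin{equation}\label{lip}
|L_j^k(f;B,\delta)-L_j^k(f;B',\delta)|\leqslant C_R\; m\Big(\bigcup_{0\leqslant i<k}f^{-i}(B\triangle B')\Big).
\end{equation}
Note that $L_j^k(f;\varnothing,\delta)=L_j^k(f)$.

\begin{lem}\label{imitate}
Let $f$ be ergodic with $\|Df\|\leqslant R$. Given $B$, $\delta$, $N\geqslant1$ and $\gamma>0$, there is $g\in\Diff(M)$ with $\dist_0(g,f)<\gamma$ and $\dist_1(g,f)\leqslant C_R'\delta$ such that
\[
|L_j^k(g)-L_j^k(f;B,\delta)|<\gamma\qquad\text{for all $j$ and all $k\leqslant N$.}
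\]
The constant $C_R'$ depends only on $R$.
\end{lem}

\begin{proof}
Fix a small $\tau>0$. Choose finitely many disjoint compact sets $B_c\subset B$ of diameter less than $\tau$ that cover $B$ up to measure $\tau$. Choose smooth functions $\psi_c:M\to[0,1]$ equal to $1$ on $B_c$. We take their supports disjoint, of diameter less than $\tau$, and covering measure less than $\tau$ outside $B$.

Let $\theta_{l,c}$ be independent uniform angles, and let $\rho>0$. In the chart $V_l$, set
\[
H_l=-\delta\rho^2\chi_l\sum_c\psi_c\cos(x_2/\rho+\theta_{l,c}).
\]
Let $h_l$ be the time-one map of the divergence-free field $(\partial_2H_l)\partial_1-(\partial_1H_l)\partial_2$. Keep $\tau$ fixed and let $\rho\to0$. The flow moves points by $O(\rho)$ and changes $x_2$ by $O(\rho^2)$. So it changes the phase $x_2/\rho$ by $O(\rho)$, and the variational equation gives
\begin{equation}\label{shear}
Dh_l(x)=I+\delta\sum_c\psi_c(x)\cos(x_2/\rho+\theta_{l,c})\,Y_l(x)+O(\rho),
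\end{equation}
uniformly in $x$ and in the angles. Thus $g=f\circ h_q\circ\dots\circ h_1$ satisfies both distance bounds when $\rho$ is small.

Call $x$ \emph{good} if the points $f^ix$, $0\leqslant i<N$, are more than $2\tau$ apart, and each of them lies either in some $B_{c(i)}$, or outside $B$ and all the supports. Almost every point is nonperiodic, so the measure of the good set tends to $1$ as $\tau\to0$.

Let $x$ be good and $\rho$ small. For any choice of angles, the first $N$ steps of the $g$-orbit of $x$ meet the support of $\psi_{c(i)}$ only during step $i$. When $f^ix\in B_{c(i)}$, let $y=h_{l-1}\circ\dots\circ h_1(g^ix)$ and put
\[
s^{(i)}_l=\cos(x_2(y)/\rho+\theta_{l,c(i)}),
\]
where the coordinate $x_2$ of $V_l$ is extended by zero. The point $y$ does not depend on the angles $\theta_{l',c(i')}$ with $(i',l')\geqslant(i,l)$ in lexicographic order. Hence the $s_l^{(i)}$ are independent, and each is the cosine of a uniform angle. By \eqref{shear}, for these variables and $k\leqslant N$,
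\[
\log\|\wedge^jDg^k(x)\|=\log\|\wedge^jA_B^k(x)\|+o(1)\qquad\text{as }\rho\to0,
\]
uniformly in $x$ and in the angles.

Now take two good points whose orbit segments are more than $2\tau$ apart. The same argument shows that their two families of variables are independent of each other. Such pairs have $m\times m$-measure tending to $1$ as $\tau\to0$.

Let $\rho\to0$ and then $\tau\to0$. The mean of the random number $L_j^k(g)$ tends to $L_j^k(f;B,\delta)$, and its variance tends to zero. By Chebyshev's inequality, some choice of angles works for all $j$ and all $k\leqslant N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{freeze}]
All maps below have derivative bounded by $R+1$, and all constants may depend on $R$. We first describe one step.

Let $F$ be ergodic and $N\geqslant n^2$. Put $\varphi_j=\log\|\wedge^jDF^n\|$. By the strong Rokhlin lemma \cite{Sh}, there is a tower of height $n$ and measure arbitrarily close to $1$ whose base $B$ is independent of a given finite partition. Using a fine partition, we make $\int_B\varphi_j\,dm$ arbitrarily close to $L_j^n(F)$ for all $j$.

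Outside a set of arbitrarily small measure, the orbit of $x$ stays in the tower for $N$ steps. It then visits $B$ exactly once every $n$ steps. Applying Lemma~\ref{nocancel} at the successive visits, we get for $k\leqslant N$
\[
\E\log\|\wedge^jA_B^k(x)\|=\sum_{i<k}(\mathbf 1_B\varphi_j)(F^ix)+O(n)+O\big(C(\delta)(k/n+1)\big).
\]
The term $O(n)$ accounts for the two incomplete blocks. We divide by $k$ and integrate. Together with \eqref{lip} and $m(B)\leqslant1/n$, Lemma~\ref{imitate} now gives a map $G$, arbitrarily $C^0$-close to $F$ and with $\dist_1(G,F)\leqslant C'_{R+1}\delta$, such that
\begin{align}
|L_j^k(G)-L_j^n(F)|&< C_1(\delta)/n &&(n^2\leqslant k\leqslant N),\label{long}\\
|L_j^k(G)-L_j^k(F)|&< C_2\,k/n &&(1\leqslant k\leqslant n).\label{short}
\end{align}
Here $C_2$ does not depend on $\delta$.

We now iterate. Choose $\delta_r\in(0,1]$, $r\geqslant 0$, with $C'_{R+1}\sum_r\delta_r<\eps/2$. Put $n_0=n$ and choose integers
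\[
n_{r+1}\geqslant2^{r+1}n\,\big(n_r^2+C_1(\delta_{r+1})\big).
\]
Start with $f_0=f$. Given $f_r$, use Theorem~\ref{TL} to choose an ergodic $f_r'$ very close to it. Apply the step above to $f'_r$, with parameters $\delta_r,n_r$ and $N=n_{r+1}$, to get $f_{r+1}$. We may assume that $C_1$ and $C_2$ were increased by $1$ beforehand. Then \eqref{long} and \eqref{short} hold for the pair $F=f_r$, $G=f_{r+1}$, provided $f'_r$ is close enough to $f_r$. We also arrange that $f_r$ converges to a map $g$ with $\dist_1(g,f)<\eps$ and $\dist_0(g,f)<\gamma$.

To make $g$ ergodic, fix a dense sequence $(\phi_i)_{i\geqslant0}$ in $C(M)$. Let $\mathcal V_r$ be the set of maps $F$ such that, for some $T$,
\[
\Big\|\frac1T\sum_{t<T}\phi_i\circ F^t-\int\phi_i\,dm\Big\|_{L^2}<2^{-r}\qquad\text{for all }i\leqslant r.
\]
This set is open for $\dist_0$ and contains $f_r'$. All later perturbations can be made arbitrarily $C^0$-small, so we can ensure that $g\in\mathcal V_r$ for every $r$. The projection of each $\phi_i$ onto the $g$-invariant functions is then constant. Thus $g$ is ergodic.

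Use \eqref{long} with $k=n_{i+1}$ at each stage $i<r$, and with $k=n_r^2$ at stage $r$. Use \eqref{short} with $k=n_r^2$ at all later stages. This gives
\[
|L_j^{n_r^2}(g)-L_j^n(f)|\leqslant\sum_{i\leqslant r}\frac{C_1(\delta_i)}{n_i}+C_2\sum_{i>r}\frac{n_r^2}{n_i}\leqslant\frac{C_1(\delta_0)+1+C_2}{n}.
\]
Letting $r\to\infty$ proves the first estimate. Summing \eqref{short} over all stages proves the second.
\end{proof}

We turn to lowering exponents. A \emph{dominated splitting of index $j$} is a continuous invariant splitting $TM=E\oplus F$ with $\dim E=j$ such that, for some $\ell$ and at every point,
\[
\|Df^\ell|_F\|\,\|(Df^\ell|_E)^{-1}\|\leqslant\tfrac12 .
\]

\begin{thm}\label{local}
Let $J\subset\{1,\dots,d-1\}$. Suppose that no map in some neighborhood of $f\in\Diff(M)$ has a dominated splitting with index in $J$. Let $\xi$ be a spectrum.
\begin{enumerate}
\item[(a)] If $\hat\xi_j\leqslant\Lambda_j(f)$ for all $j$, with equality for $j\notin J$, then there are ergodic $g_n\to f$ with $\lambda(g_n)\to\xi$.
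\item[(b)] If $J=\{1,\dots,d-1\}$ and $\hat\xi_j<\Lambda_j(f)$ for all $j$, then there are ergodic $g_n\to f$ with $\lambda(g_n)=\xi$.
\end{enumerate}
\end{thm}

The inequalities $\hat\xi_j\leqslant\Lambda_j(f)$ are necessary, by upper semicontinuity. The proof uses the perturbation of Bochi and M.~Viana that sends a fast direction to a slow one.

\begin{thml}[\cite{BV}, Definition 2.10 and Proposition 3.1]\label{BV}
Let $f\in\Diff(M)$ and $\eps,\kappa\in(0,1)$. The following holds for every sufficiently large $\ell$. Let $y$ be nonperiodic, and let $T_yM=E\oplus F$ be a nontrivial splitting with
\begin{equation}\label{nondom}
\|Df^\ell|_F\|\,\|(Df^\ell|_E)^{-1}\|\geqslant\tfrac12 .
\end{equation}
Then there is a volume-preserving linear map $S:T_yM\to T_{f^\ell y}M$ with $S(E)\cap Df^\ell(F)\neq\{0\}$ that is realizable in the following sense. For every $\gamma>0$ and every sufficiently small ball $W$ around $y$, there is $g\in\Diff(M)$ such that $\dist_1(g,f)<\eps$, $g=f$ outside $\bigcup_{0\leqslant k<\ell}f^k(\overline W)$, and $\|Dg^\ell-S\|<\gamma$, in charts, on a subset of $W$ of relative measure greater than $1-\kappa$.
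\end{thml}

We also need an elementary fact.
\begin{itemize}
\item[$(*)$] Every $P\in SL(d,\R)$ agrees near $0$ with a smooth volume-preserving diffeomorphism that is isotopic to the identity with support in the unit ball. Given $\kappa>0$, if $P$ is close to $I$, then this diffeomorphism can be taken $C^1$-close to the identity and equal to $P$ on a concentric ball of relative volume $1-\kappa$.
\end{itemize}
Indeed, $P$ is a product of shears, and of boundedly many small shears if it is near $I$. In suitable linear coordinates, each shear is generated by a Hamiltonian $tx_2^2/2$ in the $(x_1,x_2)$-plane. It suffices to multiply these Hamiltonians by a cutoff function.

\begin{lem}\label{swap}
Let $f$ be ergodic, with $\|Df\|\leqslant R$ and with no dominated splitting of index $i$. Suppose that $\Delta=\lambda_i(f)-\lambda_{i+1}(f)>0$, and let $0<t\leqslant1/20$. For every $\eps>0$ there is an ergodic $g$ with $\dist_1(g,f)<\eps$ such that
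\[
|\Lambda_j(g)-\Lambda_j(f)|<\eps\quad(j\neq i),\qquad
\frac{t\Delta}4-\eps\leqslant\Lambda_i(f)-\Lambda_i(g)\leqslant C_{R+1}\,t+\eps .
\]
\end{lem}

\begin{proof}
Assume $\eps<1$, and write $\lambda_k=\lambda_k(f)$ and $\Lambda_j=\Lambda_j(f)$. Fix $\kappa$ much smaller than $\eps$. Take $\ell$ from Theorem~\ref{BV} for $\eps/10$ and $\kappa$.

Choose measurably a basis $e_1(y),\dots,e_d(y)$ of unit Oseledets vectors with exponents $\lambda_1,\dots,\lambda_d$. Let $E$ be spanned by the first $i$ vectors, and $F$ by the others. Then \eqref{nondom} holds on a set of positive measure. Otherwise $E\oplus F$ would be dominated on a dense invariant set, and would extend to a dominated splitting of $TM$.

Let $D=\operatorname{diag}(e^{\lambda_1},\dots,e^{\lambda_d})$, and regard the basis as a map $e(y):\R^d\to T_yM$. For $a\in\mathbb Z$, put $\Theta_a(y)=Df^a(y)\,e(y)\,D^{-a}$. Its columns grow subexponentially, and the modulus of its determinant does not depend on $a$. Hence $\log\|\Theta_a(y)^{\pm1}\|=o(|a|)$. By Egorov's theorem, there is a positive measure set $\Gamma$ of nonperiodic points satisfying \eqref{nondom} on which this estimate is uniform, both at $y$ and at $z=f^\ell y$. We may also assume that $e(y)^{-1}$ and $e(z)^{-1}$ are bounded on $\Gamma$.

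\smallskip
\emph{Adjusting the linear map.} For $y\in\Gamma$, write the map $S$ of Theorem~\ref{BV} as a matrix in the bases $e(y)$ and $e(z)$. These matrices lie in a compact subset of $GL(d,\R)$, and their leading $i\times i$ minors vanish.

Among matrices with this minor zero, those with all other leading minors nonzero are dense. To see this, write the leading $i\times i$ block as a product of an $i\times(i-1)$ matrix and an $(i-1)\times i$ matrix, and leave the other entries free. Each other leading minor is a polynomial in these parameters. It is not identically zero, since it is nonzero at the permutation matrix of $(i,i+1)$.

By compactness, we can therefore replace $S$ by $S'=SP$, with $P\in SL(T_yM)$ as close to $I$ as we wish, so that the $i$th leading minor is still zero and the others are bounded away from zero uniformly on $\Gamma$. Precompose the perturbation of Theorem~\ref{BV} with the map from $(*)$, rescaled to $W$. This realizes $S'$ on a subset of relative measure greater than $1-2\kappa$, by a perturbation of size less than $\eps/2$.

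Let $a,b\geqslant0$ and $a+\ell+b=n$. Then
\[
\Pi_a(y):=Df^b(z)\,S'\,Df^a(f^{-a}y)=\Theta_b(z)\,D^bS'D^a\,\Theta_{-a}(y)^{-1}.
\]
The entries of $\wedge^j(D^bS'D^a)$ are the minors of $S'$ multiplied by $\exp(b\sum_{k\in K}\lambda_k+a\sum_{k\in K'}\lambda_k)$, where $K$ and $K'$ are the sets of rows and columns. Consequently, uniformly in $a$ and in $y\in\Gamma$,
\begin{equation}\label{minors}
\begin{aligned}
\log\|\wedge^j\Pi_a(y)\|&=n\Lambda_j+o(n)\qquad(j\neq i),\\
\log\|\wedge^i\Pi_a(y)\|&\leqslant n\Lambda_i-\Delta\min(a,b)+o(n).
\end{aligned}
\end{equation}

\smallskip
\emph{Placing the perturbations.} Let $n$ be large. Choose $Z\subset\Gamma$, maximal modulo null sets, such that $Z,fZ,\dots,f^{2n}Z$ are disjoint. Then $\Gamma\subset\bigcup_{|k|\leqslant2n}f^kZ$ modulo a null set. By ergodicity, $\bigcup_{|k|\leqslant n}f^k\Gamma$ has measure greater than $1/2$. Hence $m(Z)\geqslant1/(14n)>t/n$.

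Replace $Z$ by a compact subset of measure greater than $t/n$. A small neighborhood of $Z$ then also has $2n+1$ disjoint iterates. By Vitali's theorem, this neighborhood contains finitely many disjoint closed coordinate balls, centered in $Z$, whose union $W$ has measure $t/n$. In each ball we realize the map $S'$ attached to its center. The supports are disjoint, so together these perturbations define a map $G$ with $\dist_1(G,f)<\eps/2$.

The accuracies $\gamma$ and the radii are chosen after $n$. We can thus ensure the following for each $0\leqslant a\leqslant n-\ell$: on a subset of $f^{-a}W$ of relative measure greater than $1-2\kappa$, the derivative $DG^n$ satisfies \eqref{minors}. Orbit segments of length $n$ that contain only part of a perturbed stretch start in a set of measure at most $2\ell t/n$. At all points outside this set and the sets $f^{-a}W$, we have $DG^n=Df^n$. Moreover, $\frac1n\log\|\wedge^jDf^n\|\to\Lambda_j$ in $L^1$.

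Since $\sum_a\min(a,b)=n^2/4+o(n^2)$, integration gives
\[
L_j^n(G)=\Lambda_j+O(\kappa)+o(1)\quad(j\ne i),\qquad
L_i^n(G)\leqslant\Lambda_i-\frac{t\Delta}{4}+O(\kappa)+o(1).
\]
The constants in $O(\kappa)$ depend only on $R$. Also $L_i^n(G)\geqslant\Lambda_i-C_{R+1}t-o(1)$, because $DG^n=Df^n$ outside a set of measure $t+o(1)$. Apply Theorem~\ref{freeze} to $G$, with $\eps/2$ and this $n$. For large $n$, the resulting map is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
(a) Let $\Sigma$ be the set of limits of $\lambda(g_n)$, where $g_n\to f$ and each $g_n$ is ergodic. This set is compact, and it contains $\lambda(f)$ by Theorem~\ref{freeze}. Consider those $\eta\in\Sigma$ with $\hat\eta_j\geqslant\hat\xi_j$ for all $j$ and with equality for $j\notin J$. Among them, choose one that minimizes $\sum_j\hat\eta_j$.

Suppose that $\eta\neq\xi$. Let $i$ be the first index at which $\hat\eta_j-\hat\xi_j$ is maximal. Then $i\in J$, and
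\[
\eta_i>\xi_i\geqslant\xi_{i+1}\geqslant\eta_{i+1}.
\]
Take ergodic $g_n\to f$ with $\lambda(g_n)\to\eta$. Apply Lemma~\ref{swap} to each $g_n$, with $\eps=1/n$ and with a fixed small $t$. A subsequence yields an element of $\Sigma$ whose $i$th partial sum lies in $[\hat\xi_i,\hat\eta_i)$ and whose other partial sums are those of $\eta$. This contradicts minimality. Hence $\xi\in\Sigma$.

(b) Put $\zeta^k=\xi+2^{-k}(\lambda(f)-\xi)$. The partial sums of these spectra decrease strictly to those of $\xi$. Start with $f_0=f$ and any small closed ball $\mathcal B_0$ around it. Given $f_{k-1}$, part (a) provides an ergodic $f_k$ in the interior of $\mathcal B_{k-1}$ with
\[
\hat\zeta_j^{k+1}<\Lambda_j(f_k)<\hat\zeta_j^{k-1}\qquad\text{for all }j.
\]
Choose a closed ball $\mathcal B_k\subset\mathcal B_{k-1}\cap\mathcal V_k$ around $f_k$, of radius less than $1/k$, on which $\Lambda_j<\hat\zeta^{k-1}_j$ for all $j$. This is possible by upper semicontinuity.

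The limit $g$ of $f_k$ lies in every $\mathcal B_k$. So it is ergodic and $\Lambda_j(g)\leqslant\hat\xi_j$. Upper semicontinuity also gives $\Lambda_j(g)\geqslant\lim_k\Lambda_j(f_k)=\hat\xi_j$.
\end{proof}

To apply Theorem~\ref{local}, we need to exclude dominated splittings robustly. Say that a matrix has \emph{type $j$} if $1$ is not an eigenvalue and its eigenvalues have distinct moduli, except for one nonreal conjugate pair that occupies positions $j$ and $j+1$ in decreasing order of modulus. This is an open condition. A periodic point whose return derivative has type $j$ persists under $C^1$ perturbations, and it rules out a dominated splitting of index $j$.

\begin{proof}[Proof of part 1 of the Main Theorem]
By the disc theorem, the given diffeomorphism is isotopic to one that agrees, on a ball in a volume-preserving chart, with the identity or a reflection $\iota$. By Moser's theorem \cite{Mo}, applied relative to a smaller ball, we may assume that it preserves $m$. Call this map $f_0$, and let $\pi\in\{1,2\}$ be the order of $\iota$. Choose small balls $W_0,\dots,W_{d-1}$ near the center, each of period $\pi$ under $\iota$, with all their distinct images disjoint.

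Katok \cite{Ka} constructed a smooth area-preserving diffeomorphism of the disc that has a positive exponent almost everywhere and is infinitely tangent to the identity on the boundary. Extend it by the identity. By the theorems of Smale and Moser, it is the endpoint $k_1$ of a smooth compactly supported area-preserving isotopy $k_t$ of $\R^2$ starting at the identity. Let $\chi:\R^{d-2}\to[0,1]$ be a bump function equal to $1$ near $0$. Rescaling the map $(z,y)\mapsto(k_{\chi(y)}(z),y)$ gives a conservative diffeomorphism $K_0$ supported in $W_0$. It is isotopic to the identity and has a positive exponent on a set of positive measure. Hence $\Lambda_j(K_0)>0$ for every $j$.

For each $j$, use $(*)$ to get a diffeomorphism $K_j$ supported in $W_j$ with a fixed point of type $j$. Put
\[
f=f_0\circ K_0^N\circ K_1\circ\dots\circ K_{d-1}.
\]
This map is isotopic to $f_0$. Since $f^\pi=K_j$ on $W_j$, no map near $f$ has a dominated splitting. Since $f^\pi=K_0^N$ on $W_0$, and partial sums of exponents are nonnegative almost everywhere, we have $\Lambda_j(f)\geqslant N\Lambda_j(K_0)/2$. For large $N$, this exceeds $\hat\xi_j$ for all $j$. Theorem~\ref{local}(b) gives an ergodic $g$ with $\lambda(g)=\xi$, so close to $f$ that it is isotopic to $f$.
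\end{proof}

For an Anosov map with unstable dimension $u$, the splitting of index $u$ is dominated. So $\Lambda_u$ needs a separate adjustment.

Let $TM=E^+\oplus E^-$ be a continuous splitting with $\dim E^+=u$. Let $|\cdot|_*$ be a continuous Riemannian norm for which the splitting is orthogonal, and put $Q(v)=|v^+|_*^2-|v^-|_*^2$. For $a,R>0$, consider
\begin{equation}\label{class}
\cA=\{f\in\Diff(M):\ \|Df\|\leqslant R,\quad Q(Df\,v)-Q(v)\geqslant a|v|_*^2\ \text{ for all }v\}.
\end{equation}
Every map in $\cA$ is Anosov with unstable dimension $u$, by the quadratic form criterion of \cite{Le}. The next lemma is a uniform version, for our noise, of the entropy-lowering mechanism of \cite{SW,BB}.

\begin{lem}\label{tune}
There is $C>0$, depending only on $\cA$, with the following property. Let $f\in\cA$ be ergodic, $0<\delta\leqslant1/C$, $0<e\leqslant\delta^2/C$, $N\geqslant1$ and $\gamma>0$. Then there is an ergodic $g$ with $\dist_1(g,f)\leqslant C\delta$ and $\dist_0(g,f)<\gamma$ such that
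\[
|\Lambda_u(g)-(\Lambda_u(f)-e)|<\gamma
\]
and, for all $j$ and all $k\leqslant N$,
\[
|\Lambda_j(g)-\Lambda_j(f)|\leqslant Ce/\delta^2,\qquad |L^k_j(g)-L^k_j(f)|\leqslant Ce/\delta^2 .
\]
\end{lem}

\begin{proof}
We first show that there are $c,C_3>0$, depending only on $\cA$, such that for small $\delta$ and every $B$,
\begin{equation}\label{jensen}
L_u^n(f;B,\delta)\leqslant\Lambda_u(f)-c\delta^2m(B)+C_3/n .
\end{equation}
For small $\delta$, every factor of $A=A_B^n(x)$ increases $Q$. So, in the norm $|\cdot|_*$, the map $A$ expands $E^+$ and contracts $A^{-1}E^-$. These two spaces are uniformly transverse, since $Q\leqslant0$ on the second. Let $v_0$ be a unit $u$-vector spanning $E^+_x$, and put $v_k=\wedge^uA_B^k(x)v_0$. It follows that $\|\wedge^uA\|\leqslant\mathrm{const}\cdot|v_n|$.

Let $w_x$ be a unit $u$-form whose kernel is the stable space $E^s_x$ of $f$. We have $Q\geqslant0$ on the plane of $v_k$, while $Q(v)\leqslant-a|v|_*^2$ on $E^s$. Hence $|v_n|\leqslant\mathrm{const}\cdot|w_{f^nx}(v_n)|$. Also $Df^*w_{fx}=\pm\mathcal J(x)w_x$, where $\int\log\mathcal J\,dm=\Lambda_u(f)$.

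Thus step $k$ multiplies $|w(v_k)|$ by $\mathcal J(y)$, where $y=f^kx$. If $y\in B$, there is the additional factor
\[
p(s)=\frac{w_y(\wedge^uU(y,s)v_k)}{w_y(v_k)} .
\]
This factor does not vanish on $[-1,1]^q$, because the next plane is again transverse to $E^s$. As $p(0)=1$, it is positive.

The coefficient of $s_l$ in $p$ is $\delta r(Y_l(y))$, where $r(Y)=w_y(Y\cdot v_k)/w_y(v_k)$ and $Y$ acts on $u$-vectors as a derivation. Let $P$ be the orthogonal projection onto the plane of $v_k$. The traceless map $P-\frac udI$ has norm at most $1$, and
\[
r\big(P-\tfrac udI\big)=\frac{u(d-u)}{d}\geqslant\frac12 .
\]
The $Y_l$ span the traceless maps uniformly over $M$. So $r_l=r(Y_l(y))$ has modulus at least a uniform $c_0>0$ for some $l$. Since $p$ is affine in each variable and the variables have mean zero, $\E(p\mid s_l)=1+\delta r_ls_l$. Jensen's inequality and the symmetry of $s_l$ give
\[
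\E\log p\leqslant\E\log(1+\delta r_ls_l)=\tfrac12\E\log(1-\delta^2r_l^2s_l^2)\leqslant-\tfrac14c_0^2\delta^2 .
\]
This holds conditionally on the previous steps. Summing over $k$ and integrating proves \eqref{jensen}.

Put $t_0=2e/(c\delta^2)$. If $C$ is large, then $t_0\leqslant1/2$. Take a Rokhlin tower of large height $n$ and measure at least $1/2$. For $0\leqslant t\leqslant t_0$, let $B_t$ be an increasing family of subtowers of full height with $m(B_t)=t$. By \eqref{lip},
\begin{equation}\label{path}
|L_j^k(f;B_t,\delta)-L_j^k(f;B_{t'},\delta)|\leqslant2C_R|t-t'|\qquad(k\leqslant n).
\end{equation}
The number $L_u^n(f;B_t,\delta)$ is at least $\Lambda_u(f)$ at $t=0$. By \eqref{jensen}, it is less than $\Lambda_u(f)-e$ at $t=t_0$ when $n$ is large. Choose $t$ at which it equals $\Lambda_u(f)-e$.

Apply Lemma~\ref{imitate} to $B_t$, up to time $n$ and with accuracy at most $1/n$. Then apply Theorem~\ref{freeze} to the result, with $\eps=\delta$ and the same $n$. The errors these two steps cause in the stated quantities tend to zero as $n\to\infty$, and so does $L_j^n(f)-\Lambda_j(f)$. The lemma now follows from \eqref{path} with $t'=0$.
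\end{proof}

We take the initial Anosov map from \cite{BKRH}. Let $\mathcal S$ be the set of $C^\infty$ conservative Anosov diffeomorphisms of $\T^d$ with unstable dimension $u$ and with a dominated splitting into one-dimensional bundles. Call a spectrum $\eta$ \emph{$\sigma$-separated}, for $\sigma>0$, if $\eta_u$, $-\eta_{u+1}$ and all the gaps $\eta_j-\eta_{j+1}$ are at least $\sigma$.

\begin{thml}[\cite{BKRH}, Theorem 1.5, Corollary 1.6 and Proposition 2.1]\label{BKRH}
The set $\mathcal S$ is nonempty, and the following hold.
\begin{enumerate}
\item[(a)] Let $F\in\mathcal S$, and let $\eta$ be a $\sigma$-separated spectrum with $\hat\eta_j<\Lambda_j(F)$ for all $j$. Then a continuous path in $\mathcal S$ joins $F$ to a map with spectrum $\eta$.
\item[(b)] Given $\sigma,\alpha_0>0$, there is $\alpha\in(0,\alpha_0)$ such that every $F_0\in\mathcal S$ with $\sigma$-separated spectrum starts a continuous path $(F_t)_{0\leqslant t\leqslant1}$ in $\mathcal S$ with
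\[
|\Lambda_j(F_t)-\Lambda_j(F_0)|<4\alpha\ \text{ for all }j,t,\qquad \Lambda_u(F_1)<\Lambda_u(F_0)-2\alpha .
\]
\end{enumerate}
\end{thml}

\begin{lem}\label{start}
Let $\beta$ be a $\sigma$-separated spectrum, $h=\hat\beta_u$, and $r>0$. There are a class $\cA$ as in \eqref{class} on $\T^d$ and a number $\eps_0>0$ with the following property. For every $e>0$, there are an ergodic $g_0$ and $\gamma>0$ such that
\[
0<\Lambda_u(g_0)-h<e,\qquad |\Lambda_j(g_0)-\hat\beta_j|<r\ \text{ for all }j,
\]
and every $g$ with $\dist_1(g,g_0)\leqslant\eps_0$ and $\dist_0(g,g_0)\leqslant\gamma$ belongs to $\cA$ and has no dominated splitting of index $j\neq u$.
\end{lem}

\begin{proof}
Take $\alpha<r/5$ from Theorem~\ref{BKRH}(b). A suitable high even power of an element of $\mathcal S$ has arbitrarily large $\Lambda_j$. It also has at least $d$ fixed points at which the derivative has positive determinant on both the stable and the unstable space. Such fixed points persist along paths in $\mathcal S$.

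Use Theorem~\ref{BKRH}(a) to deform this power to a map $F_0$ with spectrum $(1+\alpha/h)\beta$. Let $F_t$ be the path from part (b). Along it, $|\Lambda_j(F_t)-\hat\beta_j|<5\alpha<r$. The function $\Lambda_u$ is continuous on Anosov maps, since it is the integral of the logarithm of the unstable Jacobian. Let $t_*>0$ be the first time at which $\Lambda_u(F_t)=h$. Define $Q$ using the hyperbolic splitting of $F_{t_*}$ and an adapted norm.

We next destroy the other dominated splittings by deformations at fixed points (compare \cite{Ha}). Assign to each $j\neq u$ its own fixed point $p_j(t)$ among those above, and work in a volume-preserving chart around $p_j(t_*)$. Consider the block-diagonal matrices of determinant one that expand $E^+$, contract $E^-$, and have positive determinant on both. They all strictly increase $Q$. By the singular value decomposition, they form a path-connected set. This set contains $A_j=DF_{t_*}(p_j(t_*))$ and a matrix $A_j'$ of type $j$.

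Join these two matrices by a path in that set, and subdivide it finely as
\[
A_j=A_jP_0,\ A_jP_1,\ \dots,\ A_jP_K=A'_j .
\]
By $(*)$, there are maps $h_k$, $C^1$-close to the identity, that equal $P_{k-1}^{-1}P_k$ near $0$. Rescale them so that their supports lie in nested balls and $h_1\circ\dots\circ h_{k-1}$ is linear on the $k$th ball. Then $h_1\circ\dots\circ h_K$ has derivative $P_K$ at $0$, and at every point its derivative is close to some $P_k$. Both properties survive any further rescaling.

Translate these maps to the points $p_j(t)$, let $H$ be their product, and put $G=F_t\circ H$. For $t$ near $t_*$ and small supports, $G$ satisfies the inequalities in \eqref{class} with constants that depend neither on $t$ nor on the supports. Relax these constants to define $\cA$. There is then a uniform $\eps_0\in(0,1)$ such that $\cA$ contains every $g$ with $\dist_1(g,G)\leqslant2\eps_0$.

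The point $p_j(t)$ is a hyperbolic fixed point of $G$, so it has nonzero index. Thus any $g$ that is sufficiently $C^0$-close to $G$ has a fixed point very close to it. If also $\dist_1(g,G)\leqslant2\eps_0$, then the derivative of $g$ there is close to $A_j'$. After decreasing $\eps_0$ uniformly, this derivative has type $j$.

Now let $e$ be given. Choose $t<t_*$ so close to $t_*$ that the above applies and $0<\Lambda_u(F_t)-h<e$. Take $n$ so large that all $L_j^n(F_t)-\Lambda_j(F_t)$ and the error $C/n$ of Theorem~\ref{freeze}, for $R$ and $\eps_0$, are very small. As the supports of $H$ shrink, its derivative stays bounded, so $L_j^n(G)\to L_j^n(F_t)$. Fix small supports. Then choose $\gamma$ so that $C^0$-distance $2\gamma$ from $G$ suffices in the previous paragraph. Theorem~\ref{freeze}, applied to $G$ with $\eps_0$, $n$ and $\gamma$, gives $g_0$.
\end{proof}

\begin{proof}[Proof of part 2 of the Main Theorem]
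Let $u$ be the number of positive entries of $\xi$, and let $h=\hat\xi_u$. Since no entry vanishes, $\hat\xi_j<h$ for $j\neq u$. Choose a spectrum $\beta$, $\sigma$-separated for some $\sigma$, and a number $b>0$ such that
\[
\hat\beta_u=h,\qquad \hat\beta_j\geqslant\hat\xi_j+b\quad(j\neq u).
\]
It suffices to take $\beta_1$ near $h$, $\beta_d$ near $-h$, and the other entries small. Put
\[
\zeta^k=\xi+2^{-k}(\beta-\xi),\qquad r_k=2^{-k-2}b .
\]
Then $\hat\zeta^k_j-\hat\zeta_j^{k+1}\geqslant2r_k$ for $j\neq u$.

Take $\cA$ and $\eps_0$ from Lemma~\ref{start} with $r=r_0$, and take $C$ from Lemma~\ref{tune}. Choose $\delta_k\in(0,1/C]$ with $C\sum_k\delta_k<\eps_0/2$. Then choose $e_k\in(0,\delta_k^2/C]$ with
\[
e_k+Ce_k/\delta_k^2<r_{k+1}.
\]
Let $g_0$ and $\gamma$ be given by Lemma~\ref{start} for $e=e_0$. We construct ergodic maps $g_k$, with $\dist_1(g_k,g_0)<\eps_0$ and $\dist_0(g_k,g_0)<\gamma$, such that
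\begin{equation}\label{ind}
0<\Lambda_u(g_k)-h<e_k,\qquad |\Lambda_j(g_k)-\hat\zeta_j^k|<r_k\ \text{ for all }j.
\end{equation}
We also choose increasing times $N_k$ along the way.

Suppose that $g_k$ is given. The spectrum $(\Lambda_u(g_k)/h)\,\zeta^{k+1}$ has $u$th partial sum $\Lambda_u(g_k)$. For $j\neq u$, its $j$th partial sum is less than
\[
\hat\zeta_j^{k+1}+e_k<\hat\zeta_j^k-r_k<\Lambda_j(g_k).
\]
So Theorem~\ref{local}(a) gives an ergodic $g_k'$, arbitrarily close to $g_k$, with
\[
0<\Lambda_u(g'_k)-h<e_k,\qquad|\Lambda_j(g_k')-\hat\zeta_j^{k+1}|<e_k .
\]
We take it so close that $\dist_1(g'_k,g_k)<2^{-k-2}\eps_0$ and each $L_j^{N_i}$ with $i<k$ changes by less than $r_{k+1}$. Choose $N_k$ such that
\[
L_j^{N_k}(g'_k)<\hat\zeta_j^{k+1}+e_k\qquad\text{for all }j.
\]
Now apply Lemma~\ref{tune} to $g'_k$, with $\delta=\delta_k$, $N=N_k$, $e$ slightly less than $\Lambda_u(g'_k)-h$, and sufficiently high accuracy. This gives $g_{k+1}$ satisfying \eqref{ind} for $k+1$. It changes each $L_j^{N_i}$ with $i\leqslant k$ by less than $r_{k+1}$. Both perturbations can be made arbitrarily $C^0$-small, so the two distance bounds are maintained.

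The sizes of the perturbations are summable. Hence $g_k$ converges to a map $g\in\cA$, which is therefore Anosov. As in the proof of Theorem~\ref{freeze}, we keep $g$ in every $\mathcal V_k$ by taking the $C^0$ sizes small enough. So $g$ is ergodic.

By \eqref{ind} and upper semicontinuity, $\Lambda_j(g)\geqslant\hat\xi_j$. On the other hand, for every $k$,
\[
\Lambda_j(g)\leqslant L_j^{N_k}(g)\leqslant\hat\zeta_j^{k+1}+e_k+2\sum_{i>k}r_i .
\]
The right side tends to $\hat\xi_j$. Therefore $\lambda(g)=\xi$.
\end{proof}

\end{document}
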